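\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{con}[thm]{Construction}
\newtheorem{smr}[thm]{Summary}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}
\numberwithin{table}{section}

\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfB}{\mathfrak{B}}
\newcommand{\mfI}{\mathfrak{I}}
\newcommand{\mfJ}{\mathfrak{J}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mfX}{\mathfrak{X}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ee}{\varepsilon}
\newcommand{\grf}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\Hom}{\operatorname{Hom}}
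\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Lifting grade 3 perfect ideals]{Every obstruction to lifting occurs for
grade 3 perfect ideals of every non-Dynkin format}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Over the complex numbers, grade $3$ perfect ideals whose Betti numbers are
  of Dynkin format are known to be linked to complete intersections, and so
  they are unobstructed. We prove that all other formats lie at the opposite
  extreme: Over any field, the lifting problem for any module over a power
  series ring is reproduced by a grade $3$ perfect ideal of any prescribed
  non-Dynkin format. In particular, there are entire linkage classes of grade
  $3$ perfect ideals that do not lift from characteristic $p$ to
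  characteristic $0$. This happens already for Cohen--Macaulay rings of
  multiplicity $4$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $Q$ be a power series ring over a field $k$ and $\mfI \subseteq Q$ a
perfect ideal. If $\mfI$ has grade $2$, then it is generated by the maximal
minors of a matrix, and if it is Gorenstein of grade $3$, then it is generated
by the submaximal Pfaffians of an alternating matrix \cite{BE}. The entries of
these matrices are subject to no equations. Such ideals can, therefore, be
lifted along every nilpotent thickening of the coefficients; for example, they
lift from characteristic $p$ to characteristic $0$. The search for similar
descriptions of other grade $3$ perfect ideals is organized by the size of the
minimal free resolution
\begin{equation*}
  0 \lra Q^{n} \lra Q^{m+n-1} \lra Q^{m} \lra Q
\end{equation*}
of $Q/\mfI$. We call the pair $(m,n)$ the \emph{format} of $\mfI$.

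Weyman \cite{W} associates to a format the three-armed graph $T_{2,m-2,n+1}$,
and the format is called \emph{Dynkin} if this graph is a Dynkin diagram. The
formats that are \emph{not} Dynkin are those with
\begin{equation*}
  m \ge 6,\ n \ge 3 \qquad\text{or}\qquad m = 5,\ n \ge 5
  \qquad\text{or}\qquad m \ge 8,\ n = 2\,;
\end{equation*}
see Table~\ref{tab:1}. In characteristic $0$, Guerrieri, Ni, and Weyman
\cite{GNW1} prove that every ideal of Dynkin format is \emph{licci}, that is,
linked to a complete intersection, and they classify the licci ideals of all
formats; see also \cite{GNW2}. Christensen, Veliche, and Weyman show that every
non-Dynkin format contains an ideal that is not licci \cite{CVW1}, and that the
linkage class of such an ideal contains a Golod ideal \cite[Thm.~1.2]{CVW2}.
These results do not say how complicated the remaining linkage classes are. The
three minimal non-Dynkin formats have affine diagrams, so one might hope that
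they, at least, admit structure theorems. We show that they are as complicated
as anything in local algebra.

Complexity is measured here by lifting. Let $R$ be an artinian local ring with
residue field $k$. A \emph{lifting} to $R$ of a module $M$ over $k\ps{X}$ is an
$R\ps{X}$-module $M_R$ that is flat over $R$ and reduces to $M$. Given a
surjection $R' \to R$ of such rings, $M_R$ may or may not extend to a lifting
to $R'$. For modules $M$ and $N$, over possibly different power series rings,
we write $M \preceq N$ if for every lifting $M_R$ there is a lifting $N_R$ that
extends along exactly the same surjections as $M_R$.

\begin{thm}
  \label{thm:A}
  Let $k$ be a field and $(m,n)$ a format that is not Dynkin. For every
  finitely generated module $M \ne 0$ over a power series ring over $k$, there
  exist a power series ring $Q$ over $k$ and a grade $3$ perfect ideal
  $\mfI \subseteq Q$ of format $(m,n)$ with $M \preceq Q/\mfI$.
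\end{thm}

\noindent
We call a format \emph{universal} if it satisfies the conclusion of this
theorem. Combined with \cite{GNW1}, the theorem yields a dichotomy.

\begin{thm}
  \label{thm:B}
  Let $k=\mathbb{C}$. For a format $(m,n)$ the following conditions are
  equivalent.
  \begin{itemize}
  \item[$(i)$] The format is Dynkin.
  \item[$(ii)$] Every lifting of every grade $3$ perfect ideal of format $(m,n)$
    extends along every surjection.
  \item[$(iii)$] The format is not universal.
  \end{itemize}
\end{thm}

\begin{table}[ht]\small
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{r|cccccc}
    $n=6$ & $D_9$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$\\
    $5$ & $D_8$ & $\circledast$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$\\
    $4$ & $D_7$ & $E_8$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$\\
    $3$ & $D_6$ & $E_7$ & $\circledast$ & $\bullet$ & $\bullet$ & $\bullet$\\
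    $2$ & $D_5$ & $E_6$ & $E_7$ & $E_8$ & $\circledast$ & $\bullet$\\
    $1$ & $D_4$ & $D_5$ & $D_6$ & $D_7$ & $D_8$ & $D_9$\\
    \hline
    & $m=4$ & $5$ & $6$ & $7$ & $8$ & $9$
  \end{tabular}
  \medskip
  \caption{Dynkin formats are labeled by their diagrams. All other formats are
    universal, including the three minimal ones, marked $\circledast$.}
  \label{tab:1}
\end{table}

In positive characteristic, Theorem~\ref{thm:A} has the following consequence.

\begin{thm}
  \label{thm:C}
  Let $k=\overline{\mathbb{F}}_p$ and $e \ge 1$. In every non-Dynkin format
  there is a grade $3$ perfect ideal $\mfI$ such that $\mfI$, and every ideal
  linked to it, lifts to $R$ if and only if $p^eR=0$ holds. In format $(6,3)$
  one can take $Q/\mfI$ to be a Golod ring of multiplicity~$4$.
\end{thm}

\noindent
The codimension and the multiplicity are both as small as they can be.
Cohen--Macaulay rings of codimension at most $2$ lift, and they include all
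those of multiplicity at most $3$. The theorem also shows that no list of generic
resolutions over polynomial rings over $\ZZ$, finite or infinite, accounts for
all ideals of a non-Dynkin format; see Corollary~\ref{cor:structure}.

Modules that do not lift have been known since Hochster's work \cite{Ho}. The
closest earlier results are Vakil's Murphy's law for isolated Cohen--Macaulay
threefold singularities \cite{V}, which we use to derive Theorem~\ref{thm:C},
and Jelisiejew's version for artinian algebras in $16$ variables \cite{J}.
Neither is a result about codimension $3$, and neither bounds the Betti
numbers.

\begin{equation*}
  \ast \ \ \ast \ \ \ast
\end{equation*}
The proof compresses an arbitrary lifting problem into the single equation
\begin{equation*}
  a_1b_1 + a_2b_2 + a_3b_3 = 0\,,
\end{equation*}
and then realizes this equation as the associative law in an algebra of rank
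$4$. Several ingredients are adapted from earlier work. The passage from a
module to an ideal with three generators is Bruns's \cite{Br}. The equation is
one of the Pl\"ucker relations found by Katz \cite{K} and Bhargava \cite{Bh}
among the structure constants of algebras of rank $4$. That linkage preserves
obstructions is due to Buchweitz \cite{Bu}, and linkage is used in \cite{CVW1}
to pass from small formats to larger ones. Finally, we twice remove the constant
term of a lifting by translating variables, in the spirit of the ``trivial
negative tangents'' of \cite{J}.

Section~\ref{sec:lift} collects the facts about liftings that we need. In
Section~\ref{sec:link} linkage reduces Theorem~\ref{thm:A} to the formats
$(6,3)$ and $(8,2)$. The equation above is treated in Section~\ref{sec:three},
and the two formats in Sections~\ref{sec:six} and~\ref{sec:two}. Two
calculations with a multiplication table are postponed to the Appendix.
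Section~\ref{sec:final} has the proofs of the theorems and an account of what
remains open.

\section{Liftings of modules}
\label{sec:lift}

\noindent
Throughout, $k$ is a field, power series rings have finitely many variables,
and modules are finitely generated. The symbols $R$ and $R'$ denote artinian
local rings with residue field $k$, and $R' \to R$ is a surjection with
kernel $\mfk$. For $Q = k\ps{X}$ we set $Q_R = R\ps{X}$, and $\mfM$ denotes the
maximal ideal of $Q$.

\begin{ipg}
  A \emph{lifting} of a $Q$-module $M$ to $R$ is a $Q_R$-module $M_R$, flat over
  $R$, with $M_R \otimes_R k \cong M$. An \emph{extension} of $M_R$ to $R'$ is a
  $Q_{R'}$-module $M'$, flat over $R'$, with $M' \otimes_{R'} R \cong M_R$.
  Liftings are thus extensions along $R \to k$. Liftings and extensions of
  cyclic modules are cyclic, and we refer to those of $Q/\mfI$ as liftings and
  extensions of the ideal $\mfI$.
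\end{ipg}

\begin{ipg}
  \label{facts}
  The following facts are standard consequences of the local criterion for
  flatness.
  \begin{itemize}
  \item[(a)] If $M'$ is an extension of $M_R$, then every free resolution of
    $M_R$ is the reduction of one of $M'$. In particular, if an ideal extends,
    then so do its generators and all their syzygies.
  \item[(b)] If a complex $F_2 \to F_1 \to F_0$ of free $Q_R$-modules reduces to
    an exact sequence over $Q$, then it is exact, and the image and the cokernel
    of $F_1 \to F_0$ are flat over $R$.
  \item[(c)] If a map of $Q_R$-modules that are flat over $R$ reduces to an
    injective map over $Q$, then it is injective and its cokernel is flat over
    $R$.
  \item[(d)] Let $U'$ and $V'$ be liftings of $U$ and $V$ to $R'$, with
    reductions $U_R$ and $V_R$. If $\Ext_Q^{i+1}(U,V)=0$ holds, then the map
    $\Ext^i_{Q_{R'}}(U',V') \to \Ext^i_{Q_R}(U_R,V_R)$ is surjective.
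  \end{itemize}
  For (d), notice that $\mfk V'$ has a finite filtration by copies of $V$ and
  that one has $\Ext_{Q_{R'}}(U',V) \cong \Ext_Q(U,V)$.
\end{ipg}

\begin{dfn}
  \label{dfn:prec}
  For modules $M$ and $N$ over power series rings over $k$, we write
  $M \preceq N$ if for every $R$ and every lifting $M_R$ there is a lifting
  $N_R$ with this property: For every surjection $R' \to R$, the module $M_R$
  extends to $R'$ if and only if $N_R$ does.
\end{dfn}

This relation is transitive. The case $R=k$ shows that if $M \preceq N$ holds,
then $M$ and $N$ lift to the same rings.

\begin{lem}
  \label{lem:variables}
  Let $M$ be a $Q$-module and $T$ a set of new variables. One has
  $M \preceq M\ps{T}$. One also has $M \preceq N$, where $N$ is $M$ considered
  as a $Q\ps{T}$-module annihilated by $T$.
\end{lem}

\begin{proof}
  An extension $M'$ of $M_R$ yields extensions of $M_R\ps{T}$ and of
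  $N_R = M_R$. If $L'$ extends $M_R\ps{T}$, then $L'/(T)L'$ is flat by
  \ref{facts}(c), so it extends $M_R$. An extension of $N_R$ is finitely
  generated over $Q_{R'}$, as $\mfk$ is nilpotent, so it extends $M_R$.
\end{proof}

\section{Liftings and formats of linked ideals}
\label{sec:link}

\noindent
Grade $3$ perfect ideals $\mfA$ and $\mfB$ in $Q$ are \emph{directly linked} if
$\mfB = (\mfX : \mfA)$ holds for an ideal $\mfX \subset \mfA$ generated by a
regular sequence of length $3$; then also $\mfA = (\mfX:\mfB)$ holds. Being
\emph{linked} is the equivalence relation so generated. The first result is
essentially due to Buchweitz \cite{Bu}; we prove it in the form that we need.

\begin{prp}
  \label{prp:link}
  If $\mfA$ and $\mfB$ are linked grade $3$ perfect ideals, then
  $Q/\mfA \preceq Q/\mfB$.
\end{prp}

\begin{proof}
  One can assume that $\mfB = (\mfX : \mfA)$ holds. Given a lifting $\mfA_R$,
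  lift the generators of $\mfX$ to elements of $\mfA_R$, and let $\mfX_R$ be
  the ideal they generate. By \ref{facts}(c) the ring $C_R = Q_R/\mfX_R$ is a
  lifting of $C = Q/\mfX$. As $Q/\mfA$ is a maximal Cohen--Macaulay module over
  the Gorenstein ring $C$, one has $\Ext^1_C(Q/\mfA,C)=0$. The functor
  \begin{equation*}
    V \longmapsto \Hom_{C_R}(Q_R/\mfA_R,\, C_R \otimes_R V)
  \end{equation*}
  on finitely generated $R$-modules is, therefore, exact. Thus
  $(\mfX_R : \mfA_R)/\mfX_R$ is flat over $R$, and its formation commutes with
  passage to quotients of $R$. By \ref{facts}(c) the ideal
  $\mfB_R = (\mfX_R:\mfA_R)$ is a lifting of $\mfB$. For the same reason
  $(\mfX_R:\mfB_R)$ is a lifting of $\mfA$; it contains $\mfA_R$, so the two are
  equal by \ref{facts}(c).

  If $\mfA_R$ extends to $R'$, then so do the generators of $\mfX_R$, and the
  construction above yields an extension of $\mfB_R$. The converse holds by
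  symmetry.
\end{proof}

\begin{ipg}
  \label{ranks}
  Let $\mfA$ be a grade $3$ perfect ideal of format $(m,n)$. A regular sequence
  $x_1,x_2,x_3$ in $\mfA$ induces maps
  $\grf_i \colon \bigwedge^i k^3 \to \Tor_i^Q(Q/\mfA,k)$, given by products of
  the classes of the $x_j$. If these elements do not generate $\mfA$, then the
  linked ideal has format
  \begin{equation}
    \label{eq:format}
    (n + 3 - \rank\grf_2 - \rank\grf_3\,,\ m - \rank\grf_1)\,;
  \end{equation}
  see \cite{AKM} or \cite[A.3]{CVW2}. Any three linearly independent elements of
  $\Tor_1^Q(Q/\mfA,k) = \mfA/\mfM\mfA$ are the classes of a regular sequence;
  see \cite[A.5]{CVW2}. We call them a \emph{null triple} if their pairwise
  products are zero.
\end{ipg}

\begin{prp}
  \label{prp:moves}
  Let $\mfA$ be a grade $3$ perfect ideal of format $(m,n)$ with $m \ge 5$.
  If\, $\mfA$ has a null triple, then the following assertions hold.
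  \begin{itemize}
  \item[\rm(a)] $\mfA$ is linked to an ideal of format $(n+3,m-3)$ with a null
    triple.
  \item[\rm(b)] $\mfA$ is linked to an ideal of format $(m,n+1)$ with a null
    triple.
  \end{itemize}
\end{prp}

\begin{proof}
  Represent the null triple by a regular sequence $x_1,x_2,x_3$.

  (a): By \eqref{eq:format} the ideal $\mfB = ((x_1,x_2,x_3):\mfA)$ has format
  $(n+3,m-3)$. The same sequence links $\mfB$ back to $\mfA$, and
  \eqref{eq:format} applied to $\mfB$ shows that its maps $\grf_1$ and $\grf_2$
  have ranks $3$ and $0$. Thus the sequence yields a null triple for $\mfB$.

  (b): Set $\mfX = (x_1,x_2)$ and $\mfB = \mfX + x_3\mfA$. There is an exact
  sequence
  \begin{equation*}
    0 \lra \mfX \lra \mfX \oplus \mfA \lra \mfB \lra 0
  \end{equation*}
  with maps $u \mapsto (x_3u,-u)$ and $(u,w) \mapsto u + x_3w$, so $\mfB$ is
  perfect of grade $3$. It is linked to $\mfA$, as one has
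  $((x_1,x_2,x_3^2):\mfB) = ((x_1,x_2,x_3):\mfA)$. The map
  $\Tor_i^Q(\mfX,k) \to \Tor_i^Q(\mfX\oplus\mfA,k)$ is injective for $i=0$ and
  zero for $i=1$. Hence $\mfB$ has format $(m,n+1)$, and it is minimally
  generated by $x_1$, $x_2$, and $m-2 \ge 3$ elements of the form $x_3w$ with
  $w\in\mfA$. The Koszul relation between $x_3w$ and $x_3w'$ is $x_3$ times
  another syzygy, so the product of their classes is zero.
\end{proof}

\begin{cor}
  \label{cor:formats}
  Let $\mfA$ be a grade $3$ perfect ideal with a null triple.
  \begin{itemize}
  \item[\rm(a)] If\, $\mfA$ has format $(6,3)$, then its linkage class contains
    ideals of all formats $(m,n)$ with $m \ge 6$ and $n \ge 3$.
  \item[\rm(b)] If\, $\mfA$ has format $(8,2)$, then its linkage class contains
    ideals of all formats $(5,n)$ with $n \ge 5$ and $(m,2)$ with $m \ge 8$.
  \end{itemize}
\end{cor}

\begin{proof}
  By Proposition~\ref{prp:moves} one can pass from $(6,3)$ to $(6,m-3)$, from
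  there to $(m,3)$, and on to $(m,n)$. From $(8,2)$ one passes to $(5,5)$, from
  there to $(5,n)$, and on to $(n+3,2)$.
\end{proof}

\section{Ideals generated by 3 elements}
\label{sec:three}

\noindent
The construction in the next proof is a generic form of the one in \cite{Br}.
The point is that it can be carried out, and undone, over every ring $R$.

\begin{prp}
  \label{prp:three}
  For every module $M \ne 0$ over a power series ring there exist a power series
  ring $\Gamma$ and a proper ideal $\mfb = (b_1,b_2,b_3) \subset \Gamma$ of
  grade at least $2$ with $M \preceq \Gamma/\mfb$.
\end{prp}

\begin{proof}
  By Lemma~\ref{lem:variables} one can assume that $M$ is a $Q$-module of grade
  at least $5$. Choose an exact sequence
  \begin{equation*}
    0 \lra N \lra F_1 \lra F_0 \lra M \lra 0
  \end{equation*}
  with $F_0$ and $F_1$ free and $N$ of rank $r \ge 2$. Let $w_1,\ldots,w_s$
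  generate $N$, let $T = (T_{ij})$ be an $(r+1)\times s$ matrix of new
  variables, and set $\Gamma = Q\ps{T}$. By Lemma~\ref{lem:variables} we may
  replace the exact sequence by its base change to $\Gamma$, and we keep the
  notation. Set
  \begin{equation*}
    v_i = \sum_{j=1}^s T_{ij}w_j \quad\text{for } 1 \le i \le r+1\,,
  \end{equation*}
  let $P \subseteq N$ be the submodule generated by $v_4,\ldots,v_{r+1}$, and
  set $E = N/P$.

  Off the support of $M$, the module $N$ is locally free, and the exact sequence
  trivializes $\bigwedge^r N$. As the support has codimension at least $2$, this
  yields a map $\det\colon \bigwedge^r N \to \Gamma$. Define an alternating form
  on $E$ by
  \begin{equation*}
    \langle v,w\rangle = \det(v \wedge w \wedge v_4 \wedge \cdots \wedge v_{r+1})\,,
  \end{equation*}
  and set $b = (\langle v_2,v_3\rangle, \langle v_3,v_1\rangle,
  \langle v_1,v_2\rangle)$ and
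  $\iota(v) = (\langle v_1,v\rangle,\langle v_2,v\rangle,\langle v_3,v\rangle)$.
  The entries of $b$ belong to $(T)$. The three-term Pl\"ucker relation shows
  that
  \begin{equation}
    \label{eq:E}
    0 \lra E \overset{\iota}{\lra} \Gamma^3 \overset{b}{\lra} \Gamma
  \end{equation}
  is a complex. We argue that it is exact.

  Off the support of $M$, the coordinates of $v_1,\ldots,v_{r+1}$ locally form a
  generic $r \times (r+1)$ matrix. Thus $P$ is free of rank $r-2$, the module $E$
  is free of rank $2$ at primes of height at most $2$, and $v_1,v_2,v_3$ generate
  $E$ at primes of height at most $1$. At the latter primes the form is perfect,
  so \eqref{eq:E} is exact and $b$ is surjective; in particular $\mfb$ has grade
  at least $2$. At primes of height at least $3$, the module $N$ has depth at
  least $2$, and hence so has $E$. Therefore $\iota$ maps the reflexive module
  $E$ to the reflexive module $\ker b$, bijectively in codimension $1$, and so
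  \eqref{eq:E} is exact.

  Given a lifting $M_R$, lift the presentation of $M$ and the elements $w_j$,
  and repeat the construction over $R$. The module $E_R = N_R/P_R$ is flat by
  \ref{facts}(c). By \ref{facts}(b,c) the resulting lift of \eqref{eq:E} is
  exact, and the entries of $b_R$ generate a lifting $\mfb_R$ of $\mfb$. If
  $M_R$ extends to $R'$, then all choices extend, and so does $\mfb_R$.

  Conversely, assume that $\mfb_R$ extends to $R'$. Its module of syzygies
  $E_R$ then extends. Let $C$ be the image of $F_1 \to F_0$. As $M$ has grade at
  least $5$, the modules
  \begin{equation*}
    \Ext^2(E,\Gamma) \cong \Ext^4(M,\Gamma)\,,\ \
    \Ext^1(N,\Gamma) \cong \Ext^3(M,\Gamma)\,,\ \
    \Ext^1(C,\Gamma) \cong \Ext^2(M,\Gamma)
  \end{equation*}
  are zero. Now apply \ref{facts}(d) three times. First, the exact sequence
  $0 \to P_R \to N_R \to E_R \to 0$ extends, so $N_R$ extends. Next, the
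  embedding of $N_R$ into $(F_1)_R$ extends, so by \ref{facts}(c) the cokernel
  $C_R$ extends. Finally, the embedding of $C_R$ into $(F_0)_R$ extends, and
  hence so does $M_R$.
\end{proof}

\begin{stp}
  \label{stp:ab}
  Let $\Gamma$ be a power series ring and $b = (b_1,b_2,b_3)$ a triple that
  generates a proper ideal $\mfb \subset \Gamma$ of grade at least $2$. Let
  $s_1,\ldots,s_l \in \Gamma^3$ generate the syzygies of $b$. With new variables
  $U_1,\ldots,U_l$ set
  \begin{equation*}
    \Lambda = \Gamma\ps{U} \qquad\text{and}\qquad
    a = (a_1,a_2,a_3) = \sum_{j=1}^l U_js_j\,.
  \end{equation*}
  One has $a\cdot b = a_1b_1+a_2b_2+a_3b_3 = 0$.

  Given a lifting $\mfb_R$, choose generators $b_R$ that lift $b$ and syzygies
  $s_{j,R}$ of $b_R$ that lift the $s_j$, and set $a_R = \sum U_js_{j,R}$. We
  call $(a_R,b_R)$ a \emph{standard lifting} of $(a,b)$. If $\mfb_R$ extends to
  $R'$, then by \ref{facts}(a) the pair $(a_R,b_R)$ is the reduction of a
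  standard lifting to $R'$.
\end{stp}

\begin{prp}
  \label{prp:quadric}
  Adopt Setup~\ref{stp:ab}. If $(a_R,b_R)$ is the reduction of a pair $(a',b')$
  of elements in $\Lambda_{R'}^3$ with $a'\cdot b'=0$, then $\mfb_R$ extends to
  $R'$.
\end{prp}

\begin{proof}
  Consider $a'$ and $b'$ as power series in $U$. We first show that there is a
  vector $c \in \mfk\Gamma_{R'}^{\,l}$ with $a'(c)=0$. Proceed by induction on
  the length of $\mfk$; for $\mfk=0$ take $c=0$. Otherwise, choose a nonzero
  element $\ee \in \mfk$ in the socle of $R'$. By induction there is a $c$ with
  $a'(c) = \ee\alpha$, where $\alpha$ can be considered as an element of
  $\Gamma^3$. Now $a'(c)\cdot b'(c)=0$ yields $\alpha\cdot b=0$, so one has
  $\alpha = \sum\gamma_js_j$ for some $\gamma\in\Gamma^l$. As
  $\partial a'/\partial U_j$ reduces to $s_j$ over $k$, it follows that
  $a'(c-\ee\gamma)=0$ holds.

  Differentiating the equality $a'\cdot b'=0$ at $U=c$ gives
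  \begin{equation*}
    \frac{\partial a'}{\partial U_j}(c)\cdot b'(c) = 0
    \quad\text{for } 1 \le j \le l\,.
  \end{equation*}
  Thus $b'(c)$ reduces to $b_R$, and every $s_j$ lifts to a syzygy of $b'(c)$.
  By \ref{facts}(b) the entries of $b'(c)$ generate an extension of $\mfb_R$.
\end{proof}

\section{Grade 3 perfect ideals generated by 6 elements}
\label{sec:six}

\begin{ipg}
  For a commutative ring $\Lambda$ and $a,b\in\Lambda^3$, let $A(a,b)$ be the
  free $\Lambda$-module with basis $1,x,y,z$ and the commutative multiplication
  given by
  \begin{equation}
    \label{eq:table}
    \begin{aligned}
      x^2 &= b_2x + b_3y + a_1z\,, &\qquad xz &= 0\,,\\
      xy &= -b_1x + a_2z\,, & yz &= 0\,,\\
      y^2 &= -b_1y + a_3z\,, & z^2 &= 0\,.
    \end{aligned}
  \end{equation}
\end{ipg}

\begin{lem}
  \label{lem:table}
  Let $\Lambda$ be a commutative ring.
  \begin{itemize}
  \item[\rm(a)] If $a\cdot b=0$ holds, then $A(a,b)$ is associative.
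  \item[\rm(b)] Every commutative associative $\Lambda$-algebra with basis
    $1,x,y,z$ determines a pair $(a,b)$ with $a\cdot b=0$. The entries are fixed
    integer linear combinations of the structure constants, and the pair
    determined by $A(a,b)$ is $(a,b)$.
  \end{itemize}
\end{lem}

\begin{proof}
  See \ref{prf:table}.
\end{proof}

\begin{thm}
  \label{thm:six}
  Adopt Setup~\ref{stp:ab}, set $Q = \Lambda\ps{x,y,z}$, and let
  $\mfI \subset Q$ be the ideal of the six relations \eqref{eq:table}. It is
  perfect of grade $3$ and format $(6,3)$, it has a null triple, and $Q/\mfI$ is
  a Golod ring of multiplicity $4$.

  Moreover, for a standard lifting $(a_R,b_R)$, the $Q_R$-module
  $A_R = A(a_R,b_R)$ is a lifting of $Q/\mfI$ that extends to $R'$ if and only
  if\, $\mfb_R$ does. In particular, one has $\Gamma/\mfb \preceq Q/\mfI$.
\end{thm}

\begin{proof}
  By Lemma~\ref{lem:table}(a) one has $Q/\mfI = A(a,b)$. This ring is free over
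  $\Lambda$, and modulo the maximal ideal of $\Lambda$ it is
  $A_0 = k\ps{x,y,z}/(x,y,z)^2$. Hence $\mfI$ is perfect of grade $3$, and there
  is an isomorphism of algebras
  \begin{equation*}
    \Tor^Q(Q/\mfI,k) \cong \Tor^{k\ps{x,y,z}}(A_0,k)\,.
  \end{equation*}
  The graded resolution of $A_0$ has $6$, $8$, and $3$ generators in degrees $2$,
  $3$, and $4$. Thus $\mfI$ has format $(6,3)$, and all products of elements of
  positive degree are zero; in particular $Q/\mfI$ is Golod, see
  \cite[2.5]{CVW2}. By \eqref{eq:table} the maximal ideal of $\Lambda$ generates
  a reduction of the maximal ideal of $Q/\mfI$, so the multiplicity is $4$.

  The module $A_R$ is free over $\Lambda_R$, so it is a lifting. If $\mfb_R$
  extends to $R'$, then $(a_R,b_R)$ extends to a standard lifting, and so $A_R$
  extends. Conversely, an extension $A'$ of $A_R$ is a quotient ring of
  $Q_{R'}$. The map $\Lambda_{R'}^4 \to A'$ given by $1,x,y,z$ is surjective, as
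  $\mfk$ is nilpotent, and injective by \ref{facts}(c). By
  Lemma~\ref{lem:table}(b) the algebra $A'$ determines a pair $(a',b')$ with
  $a'\cdot b'=0$ that reduces to $(a_R,b_R)$. Now apply
  Proposition~\ref{prp:quadric}.
\end{proof}

\section{Grade 3 perfect ideals of type 2}
\label{sec:two}

\noindent
Throughout this section we keep the notation from Theorem~\ref{thm:six}. For a
standard lifting $(a_R,b_R)$ set $\omega_R = \Hom_{\Lambda_R}(A_R,\Lambda_R)$.
This $Q_R$-module is generated by the coordinate functions
$\grf_1,\grf_2,\grf_3$ of $x,y,z$. Set
\begin{equation*}
  H_R = \{\, g\in Q_R^3 \mid g_i\grf_j = g_j\grf_i \text{ in } \omega_R
  \text{ for all } i,j \,\}\,.
\end{equation*}
For $R=k$ we write $\omega$ and $H$.

\begin{lem}
  \label{lem:H}
  If $(a_R,b_R)$ is the reduction of a standard lifting to $R'$, then the map
  $H_{R'} \to H_R$ is surjective.
\end{lem}

\begin{proof}
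  See \ref{prf:H}.
\end{proof}

\begin{con}
  \label{con:J}
  Let $t_1,\ldots,t_h$ generate $H$. With new variables $W_1,\ldots,W_h$ set
  \begin{equation*}
    S = Q\ps{W} \qquad\text{and}\qquad f = (f_1,f_2,f_3) = \sum_{j=1}^h W_jt_j\,.
  \end{equation*}
  The module $H$ contains $\mfI Q^3$, so it agrees with $Q^3$ off a closed set of
  codimension $3$. Off that set the $f_i$ are, locally, independent linear forms
  in $W$. It follows that $f$ is a regular sequence. By the definition of $H$ the
  assignment $f_i \mapsto \grf_i$ respects the Koszul relations, so it defines a
  surjection
  \begin{equation*}
    \pi\colon (f_1,f_2,f_3) \lra \omega\ps{W}\,.
  \end{equation*}
  Let $\mfJ \subset S$ be the kernel of $\pi$.

  Let $(G,\partial)$ be the minimal free resolution of $\omega$ over $Q$, with
  $G_0 = Q^3$ mapping its basis to $\grf_1,\grf_2,\grf_3$. As $\omega$ is free
  over $\Lambda$ and reduces to the Matlis dual of $A_0$, the ranks of
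  $G_0,\ldots,G_3$ are $3,8,6,1$, and $\omega$ has grade $3$. Let $K$ be the
  Koszul complex on $f$. Lift $\pi$ to a morphism from $K_{\ge 1}$ to
  $G\otimes_Q S$ that is homogeneous in $W$ and is the identity on $K_1 = S^3$.
  The component $\kappa\colon K_2 \to G_1\otimes_Q S$ is linear in $W$, and the
  next one is quadratic. After cancellation of the identity, the mapping cone
  yields a free resolution of $S/\mfJ$,
  \begin{equation}
    \label{eq:cone}
    0 \lra K_3 \oplus G_3 \lra K_2\oplus G_2 \overset{d_2}{\lra} G_1
    \overset{d_1}{\lra} S\,,
  \end{equation}
  with $d_1 = f\partial_1$ and $d_2 = (\kappa,\partial_2)$. Here we suppress the
  base change to $S$ and consider $f$ as a linear form on $G_0$.
\end{con}

\begin{thm}
  \label{thm:two}
  The ideal $\mfJ$ is perfect of grade $3$ and format $(8,2)$, it has a null
  triple, and one has $\Gamma/\mfb \preceq S/\mfJ$.
\end{thm}

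\begin{proof}
  The resolution \eqref{eq:cone} is minimal, and $\mfJ$ contains the product of
  $\mfI$ and $(f_1,f_2,f_3)$, so $\mfJ$ is perfect of grade $3$ and format
  $(8,2)$. For basis elements $u$ and $v$ of $G_1$, the element
  \begin{equation*}
    d_1(u)v - d_1(v)u - \kappa(\partial_1u\wedge\partial_1v)
  \end{equation*}
  is linear in $W$ and belongs to the kernel of $\partial_1$. It thus equals
  $\partial_2(w)$ for some $w\in(W)G_2$. The product of the classes of $u$ and
  $v$ is represented by $(\partial_1u\wedge\partial_1v,w)$, so it is zero. Hence
  $\mfJ$ has a null triple.

  Given $\mfb_R$, choose a standard lifting and, by Lemma~\ref{lem:H}, elements
  of $H_R$ that lift the $t_j$. Construction~\ref{con:J} carried out over $R$
  yields an ideal $\mfJ_R$. The module $S_R/\mfJ_R$ is an extension of
  $S_R/(f_R)$ by $\omega_R\ps{W}$, so $\mfJ_R$ is a lifting of $\mfJ$. It has a
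  presentation $(d_{1,R},d_{2,R})$ of the form described in \ref{con:J}. If
  $\mfb_R$ extends to $R'$, then by Lemma~\ref{lem:H} all choices extend, and so
  does $\mfJ_R$.

  Conversely, assume that $\mfJ_R$ extends to $R'$. By \ref{facts}(a) its
  presentation extends to maps $d_1'$ and $d_2' = (\kappa',\partial')$ with
  $d_1'd_2'=0$. Consider them as power series in $W$. We claim that one can
  achieve
  \begin{equation}
    \label{eq:zero}
    d_1'(0) = 0 \qquad\text{and}\qquad \kappa'(0)=0
  \end{equation}
  by substitutions $W \mapsto W+c$ with $c\in\mfk Q_{R'}^h$ and by replacing
  $\kappa'$ with $\kappa' - \partial'\theta$, where $\theta$ has entries in
  $\mfk Q_{R'}$. These operations do not change the reductions to $R$.

  The claim is trivial for $\mfk=0$. Otherwise, choose a nonzero $\ee\in\mfk$ in
  the socle of $R'$. By induction on the length of $\mfk$, one can assume that
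  $d_1'(0) = \ee\delta$ and $\kappa'(0) = \ee\beta$ hold for matrices $\delta$
  and $\beta$ over $Q$. The constant term of $d_1'\partial'=0$ and the linear
  term of $d_1'\kappa'=0$ yield
  \begin{equation}
    \label{eq:terms}
    \delta\partial_2 = 0 \qquad\text{and}\qquad d_1\beta + \delta\kappa = 0\,.
  \end{equation}
  As $\Ext^1_Q(\omega,Q)=0$ holds, the first equality shows that
  $\delta = g\partial_1$ holds for some $g\in Q^3$. The entries of
  $\delta\kappa$ are then the elements $f_ig_j - f_jg_i$, and by the second
  equality they belong to $\mfJ$. Applying $\pi$ one gets
  $g_j\grf_i = g_i\grf_j$. That is, $g$ is in $H$, so one has
  $g = \sum\gamma_jt_j$ for some $\gamma\in Q^h$. The substitution
  $W \mapsto W-\ee\gamma$ turns $d_1'(0)$ into $0$ and changes $\kappa'(0)$ by a
  multiple of $\ee$. We may thus assume that $\delta=0$ holds, and
  \eqref{eq:terms} reads $f\partial_1\beta=0$. The regular sequence $f$ has no
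  nonzero syzygy with entries in $Q$, so one has $\partial_1\beta=0$ and hence
  $\beta = \partial_2\theta$ for some $\theta$. Replacing $\kappa'$ with
  $\kappa'-\ee\partial'\theta$ establishes \eqref{eq:zero}.

  Let $\lambda'\colon (G_1)_{R'} \to Q_{R'}^h$ be the linear term of $d_1'$. By
  \eqref{eq:zero} the linear term of $d_1'\partial'=0$ is
  $\lambda'\partial'(0)=0$. Over $k$ the map $\lambda'$ is $\partial_1$ followed
  by an injective map, so its kernel is the image of $\partial_2$. By
  \ref{facts}(b) the cokernel of $\partial'(0)$ is isomorphic to the image of
  $\lambda'$, and it is flat over $R'$. Thus the kernel of
  $Q_R^3 \to \omega_R$ extends to $R'$. As $\Ext^2_Q(\omega,Q)=0$ holds, its
  embedding into $Q_R^3$ extends by \ref{facts}(d), and by \ref{facts}(c) the
  cokernel is an extension $\omega'$ of $\omega_R$. As in the proof of
  Theorem~\ref{thm:six}, the module $\omega'$ is free over $\Lambda_{R'}$, so
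  $\Hom_{\Lambda_{R'}}(\omega',\Lambda_{R'})$ is an extension of $A_R$. By that
  theorem $\mfb_R$ extends to $R'$.
\end{proof}

\section{The lifting question}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  Proposition~\ref{prp:three} yields an ideal $\mfb$ as in Setup~\ref{stp:ab}
  with $M \preceq \Gamma/\mfb$. By Theorems~\ref{thm:six} and~\ref{thm:two}
  there are ideals $\mfI$ and $\mfJ$ of formats $(6,3)$ and $(8,2)$, both with
  null triples, such that $M \preceq Q/\mfI$ and $M \preceq S/\mfJ$ hold. By
  Corollary~\ref{cor:formats} every non-Dynkin format occurs in the linkage class
  of $\mfI$ or of $\mfJ$. Now apply Proposition~\ref{prp:link}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  $(i)\Rightarrow(ii)$: By \cite{GNW1} a grade $3$ perfect ideal of Dynkin format
  is linked to a complete intersection. A lifting of a complete intersection is
  generated by a lift of the regular sequence, so it extends along every
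  surjection. Now apply Proposition~\ref{prp:link}.

  $(ii)\Rightarrow(iii)$: It suffices to exhibit one lifting of one module that
  fails to extend. Lift the $k\ps{x,y}$-module $k^2$ to $k[t]/(t^2)$ by letting
  $x$ and $y$ act as $t$ times two matrices that do not commute. This lifting
  does not extend to $k[t]/(t^3)$.

  $(iii)\Rightarrow(i)$: This is Theorem~\ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
  By \cite[Thm.~1.1, M7]{V}, every singularity of finite type over $\ZZ$ occurs,
  up to smooth factors, on the versal deformation space of an isolated threefold
  singularity. Applied to $\operatorname{Spec}\ZZ/(p^e)$, this yields a ring
  $M = k\ps{X}/\mathfrak{a}$ whose versal deformation ring agrees, up to power
  series variables, with the ring of Witt vectors of $k$ modulo $p^e$. A lifting
  of the cyclic module $M$ is a flat deformation of the ring $M$ together with
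  lifts of the elements $X$. Hence $M$ lifts to $R$ if and only if $p^eR=0$
  holds. Now apply Theorem~\ref{thm:A} and Proposition~\ref{prp:link}. The last
  assertion follows from Theorem~\ref{thm:six}.
\end{proof}

The structure theorems recalled in the Introduction obtain every resolution of a
given format by specializing a complex over a polynomial ring over $\ZZ$.
Nothing of the kind is possible outside the Dynkin formats.

\begin{cor}
  \label{cor:structure}
  Let $k=\overline{\mathbb{F}}_p$. In every non-Dynkin format there is a grade
  $3$ perfect ideal $\mfI\subset Q$ with the following property. No free
  resolution of $Q/\mfI$ has the form $F\otimes_B Q$, where $B$ is a smooth
  $\ZZ$-algebra, $F$ is a complex of finite free $B$-modules, and $B \to Q$ is a
  ring homomorphism.
\end{cor}

\begin{proof}
  Take the ideal from Theorem~\ref{thm:C} with $e=1$, and let $R$ be the ring of
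  Witt vectors of length $2$. By smoothness, a map $B \to Q$ lifts to a map
  $B \to Q_R$. If $F\otimes_B Q$ were a resolution of $Q/\mfI$, then by
  \ref{facts}(b) the complex $F\otimes_B Q_R$ would yield a lifting of $\mfI$ to
  $R$.
\end{proof}

\begin{smr}
  Every non-Dynkin format is universal over every field. Over $\mathbb{C}$ this
  settles, for every format, whether its ideals are unobstructed. By
  Proposition~\ref{prp:link} the obstructions belong to the linkage class. By
  Theorem~\ref{thm:six} they are all present among Golod rings of the single
  format $(6,3)$, so neither the Betti numbers nor the Tor algebra limits them.

  Two things are not proved here. First, $M \preceq Q/\mfI$ does not assert that
  the deformation functors are isomorphic; the ideal may have further liftings
  that do not come from $M$. Second, the number of variables in $Q$ depends on
  $M$. In particular, we do not decide whether every artinian quotient of
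  $k\ps{x,y,z}$ lifts to some, possibly ramified, discrete valuation ring of
  characteristic $0$.
\end{smr}

\appendix
\section*{Appendix. The algebra of rank 4---proofs}
\stepcounter{section}

\begin{ipg}[Proof of Lemma~\ref{lem:table}]
  \label{prf:table}
  (a): The span of $x,y,z$ is closed under multiplication and annihilated by
  $z$. By commutativity it suffices to compare $(xx)y$ with $(xy)x$ and $(yy)x$
  with $(xy)y$. The last two are both equal to $-b_1xy$, and one has
  \begin{align*}
    (xx)y - (xy)x &= b_2(-b_1x + a_2z) + b_3(-b_1y + a_3z)
                    + b_1(b_2x + b_3y + a_1z)\\
                  &= (a\cdot b)\,z\,.
  \end{align*}

  (b): Write $x_1,x_2,x_3$ for $x,y,z$ and
  $x_ix_j = c_{ij}^0 + \sum_{h=1}^3 c_{ij}^hx_h$. Comparison of the coefficients
  of $x_3$ in $(x_1x_1)x_2 = (x_1x_2)x_1$ yields
  \begin{equation*}
    c_{11}^1c_{12}^3 + c_{11}^2c_{22}^3 + c_{11}^3c_{23}^3
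    = c_{12}^1c_{11}^3 + c_{12}^2c_{12}^3 + c_{12}^3c_{13}^3\,.
  \end{equation*}
  This is the equality $a\cdot b=0$ for
  \begin{equation*}
    a = (c_{11}^3,\ c_{12}^3,\ c_{22}^3) \quad\text{and}\quad
    b = (c_{23}^3 - c_{12}^1,\ c_{11}^1 - c_{12}^2 - c_{13}^3,\ c_{11}^2)\,.
  \end{equation*}
  For the table \eqref{eq:table} these formulas return the given pair. \qed
\end{ipg}

\begin{ipg}[Proof of Lemma~\ref{lem:H}]
  \label{prf:H}
  We describe $H_R$, omitting the subscripts on $a$ and $b$. Membership in $H_R$
  depends only on the image of $g$ in $A_R^3$, and every lift of that image to
  $Q_R^3$ is allowed. As $Q_{R'} \to Q_R$ maps the defining ideal of $A_{R'}$
  onto that of $A_R$, it suffices to work in $A_R^3$. Write
  \begin{equation*}
    g_i = g_{i0} + g_{i1}x + g_{i2}y + g_{i3}z
    \quad\text{with } g_{ij}\in\Lambda_R\,.
  \end{equation*}
  By \eqref{eq:table} one has $g_iz = g_{i0}z$ and
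  \begin{align*}
    g_ix &= (g_{i0} + b_2g_{i1} - b_1g_{i2})x + b_3g_{i1}y
           + (a_1g_{i1} + a_2g_{i2})z\,,\\
    g_iy &= -b_1g_{i1}x + (g_{i0} - b_1g_{i2})y + (a_2g_{i1} + a_3g_{i2})z\,.
  \end{align*}
  The conditions on $g$ are $\grf_j(g_iu) = \grf_i(g_ju)$ for
  $u\in\{1,x,y,z\}$. For $u=1$ they say that $g_{ij} = g_{ji}$ holds for
  $1 \le i,j \le 3$, and for $u=z$ they say that $g_{10}=g_{20}=0$ holds. Given
  these, the conditions for $u=x$ and $u=y$ are
  \begin{align*}
    b_3g_{11} &= b_2g_{12} - b_1g_{22}\,, \\
    a_1g_{11} + a_2g_{12} &= g_{30} + b_2g_{13} - b_1g_{23}\,, &
    a_2g_{11} + a_3g_{12} &= -b_1g_{13}\,,\\
    a_2g_{12} + a_3g_{22} &= g_{30} - b_1g_{23}\,, &
    a_1g_{12} + a_2g_{22} &= b_3g_{13}\,.
  \end{align*}
  One of them determines $g_{30}$. In terms of $v = (g_{22},-g_{12},g_{11})$ and
  the cross product, the other four amount to
  \begin{equation*}
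    b\cdot v = 0 \qquad\text{and}\qquad v\times a = g_{13}\,b\,.
  \end{equation*}
  If $b\cdot v=0$ holds, then one has
  $(v\times a)\times b = (b\cdot v)a - (a\cdot b)v = 0$. The entries of $b$
  generate an ideal of grade at least $2$ in $\Lambda_R$, so its Koszul homology
  vanishes in degrees $2$ and $3$. Hence $v\times a$ is a multiple of $b$ by a
  unique element $g_{13}$.

  The solutions $g\in A_R^3$ thus correspond bijectively, and compatibly with
  reduction, to the triples $(v,g_{23},g_{33})$, where $v\in\Lambda_R^3$ is a
  syzygy of $b_R$ and $g_{23}$ and $g_{33}$ are arbitrary. For a standard lifting
  the ring $\Lambda_{R'}/(b_{R'})$ is flat over $R'$, so by \ref{facts}(a) every
  such triple extends to $R'$. \qed
\end{ipg}

\end{document}
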